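\documentclass[a4paper]{amsart}

\usepackage[top=1in, bottom=1.25in, left=1.2in, right=1.2in]{geometry}
\usepackage{amsthm, amssymb, amsmath}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue, urlcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PPo}{\mathbf{P}^{\omega,\eps}}
\newcommand{\Pv}{\mathbf{P}^{v}}
\newcommand{\Ev}{\mathbf{E}^{v}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\eps}{\varepsilon}

\numberwithin{equation}{section}

\begin{document}

\title[A short proof of the KPZ limit for RWRE]{A short proof of the Kardar-Parisi-Zhang limit for random walks in weak random environments}
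\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Corwin and Gu showed that the large deviation probabilities of a random walk in a weak space-time random environment converge, once rescaled, to the solution of the multiplicative stochastic heat equation. We give a short, self-contained proof. After an exponential tilt, each chaos coefficient is a product of random walk kernels and of slopes lying in $[-1,1]$. One use of Fatou's lemma then gives $L^2$ convergence of the coefficients of all orders at once, and the classical central limit theorem completes the argument. The limit for the Beta polymer follows.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns a nearest neighbor random walk on $\Z$ in a space-time random environment (RWRE). Let $\eps>0$, and let $\omega=\{\omega_{i,j}: i\geq 0,\ j\in\Z\}$ be i.i.d.\ random variables with mean zero and $|\omega_{i,j}|\leq\eps^{-1/2}$. We write $\E$ for the average over the environment. Given $\omega$, the walk starts at $S_0=0$ and moves according to
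\begin{equation}\label{eq:rwre}
\PPo(S_{i+1}=j\pm1\mid S_i=j)=\tfrac12\big(1\pm\eps^{1/2}\omega_{i,j}\big).
\end{equation}
Its space-time trajectory stays in $\Z_2^2=\{(i,j)\in\Z^2: i\geq0,\ i+j\text{ even}\}$. We fix a speed $v\in(0,1)$ and study the random variable $\PPo(S_N=y)$ for $y$ close to $vN$.

For fixed $\eps$, quenched large deviation principles for such walks are proved in \cite{RASY}, and Barraquand and Corwin \cite{BC} found Tracy-Widom corrections when the jump probabilities are Beta distributed. Corwin and Gu \cite{CG} took $N$ of order $\eps^{-2}$, which matches the intermediate disorder scaling of directed polymers \cite{AKQ}. They obtained in the limit the stochastic heat equation (SHE), and hence, on taking logarithms, the KPZ equation. Brockington and Warren \cite{BW} later proved an analogue for a diffusion in a weak Gaussian velocity field. Das, Drillick and Parekh \cite{DDP} and Parekh \cite{Parekh} obtained the SHE for disorder of fixed strength. Those results concern moderate deviations and spatially averaged densities, and their proofs are much longer. We know of no published proof of the theorem of \cite{CG} other than the original one.

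The SHE in question is
\begin{equation}\label{eq:she}
\partial_t\U=\tfrac12(1-v^2)\,\partial_{xx}\U+v\sigma\,\U\,\dot W,\qquad \U(0,x)=2\delta(x),
\end{equation}
where $\dot W$ is space-time white noise and $\sigma\geq0$. Let $p(t,\cdot)$ be the density of $N(0,(1-v^2)t)$, and let $\Delta_k(t)=\{0<t_1<\dots<t_k<t\}$. As usual (see \cite{AKQ}), the solution is the Wiener chaos series
\begin{equation}\label{eq:chaos}
\U(t,x)=2\sum_{k\geq0}(v\sigma)^k\int_{\Delta_k(t)\times\R^k}\prod_{l=1}^{k+1}p(t_l-t_{l-1},x_l-x_{l-1})\prod_{l=1}^kW(dt_l,dx_l),
\end{equation}
with $(t_0,x_0)=(0,0)$ and $(t_{k+1},x_{k+1})=(t,x)$. We need only two basic properties of these iterated integrals. First, they form a linear isometry from $\bigoplus_k L^2(\Delta_k(t)\times\R^k)$ into the square-integrable random variables. Second, if $R_1,\dots,R_k$ are rectangles in $(0,t)\times\R$ whose time intervals are disjoint and in increasing order, then the integral of $\1_{R_1\times\dots\times R_k}$ is $W(R_1)\cdots W(R_k)$.

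\subsection{Main result}

Let $\I(v)=\frac{1-v}{2}\log(1-v)+\frac{1+v}{2}\log(1+v)$, so that $\I'(v)=\frac12\log\frac{1+v}{1-v}$. The law of $\omega$ is allowed to depend on $\eps$.

\begin{thm}[Corwin and Gu]\label{t:main}
Fix $v\in(0,1)$, $t>0$ and $x\in\R$. Suppose that $\sigma_\eps^2:=2\E\{\omega_{i,j}^2\}\to\sigma^2<\infty$ as $\eps\to0$. Let $N=\lfloor t/\eps^2\rfloor$, and let $y=y(\eps)$ be an integer of the same parity as $N$ with $\eps(y-vN)\to x$. Then, as $\eps\to0$,
\[
\U_\eps:=\frac1\eps\,e^{N\I(v)+(y-vN)\I'(v)}\,\PPo(S_N=y)\ \Rightarrow\ \U(t,x)
\]
in distribution.
\end{thm}

\begin{rem}
To recover \cite[Theorem 1.1]{CG}, fix the law of $\omega$ and take for $y$ the largest integer of the parity of $N$ not exceeding $vt/\eps^2+x/\eps$. The point called $(t_\eps,x_\eps)$ there is $(\eps^2N,\eps(y-vN))$.
\end{rem}

The partition function of the Beta polymer \cite{BC} is defined by $Z(0,m)=\1\{m=1\}$ and
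\[
Z(n,m)=B_{n,m}Z(n-1,m)+(1-B_{n,m})Z(n-1,m-1),
\]
where the $B_{n,m}$ are i.i.d.\ Beta variables. Laws depending on $\eps$ enter Theorem~\ref{t:main}, as they do in \cite{CG}, in order to cover this model.

\begin{cor}[{\cite[Theorem 1.3]{CG}}]\label{c:beta}
Let $B_{n,m}\sim\mathrm{Beta}(\eps^{-1},\eps^{-1})$, $\gamma\in(0,\frac12)$ and $v=1-2\gamma$. If $N=\lfloor t/\eps^2\rfloor$ and $m=m(\eps)$ is an integer with $\eps(m-\gamma N)\to x$, then
\[
\frac1\eps\,e^{N\I(v)-2(m-\gamma N)\I'(v)}Z(N,m)\ \Rightarrow\ \frac{\gamma}{1-\gamma}\,\U(t,-2x),
\]
where $\U$ solves \eqref{eq:she} with $\sigma=1$.
\end{cor}

Like \cite{CG}, we expand $\U_\eps$ as a polynomial chaos and compare it with \eqref{eq:chaos}. In \cite{CG} the coefficients are products of differences of symmetric random walk probabilities. These are given Gaussian upper bounds through Stirling's formula. Their $L^2$ convergence is then proved by a case analysis over the set of short time gaps, and the high orders are estimated separately. The last step invokes \cite[Theorem 2.3]{CSZ}, which rests on a Lindeberg principle for polynomials.

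None of these steps is needed here. We tilt the walk to have speed $v$ before expanding. By exchangeability of the steps, each difference of probabilities becomes a single probability times a slope, which lies in $[-1,1]$ and tends to $v$. The coefficients are therefore dominated by products of transition kernels, and the spatial integral of such a product is given \emph{exactly} by the Chapman-Kolmogorov equation. This identity takes the place of the Gaussian bounds. A supremum bound on the kernel, valid for every time gap including zero, then lets Fatou's lemma treat short gaps, spatial tails and high orders together.

The individual tools are not new. The tilt is Cram\'er's, and it is used for related models in \cite{BW,DDP,Parekh}. The exchangeability identity is familiar from the ballot theorem. Combining a supremum bound with Chapman-Kolmogorov is a standard way to bound second moments of polymers \cite{AKQ,CSZ}, and our use of Fatou's lemma is Pratt's form of dominated convergence \cite{Pratt}. Lemma~\ref{l:noise} is a version of the $U$-statistics argument of \cite[Section 4]{AKQ}, which goes back to \cite{DM}; we prove it in full. Our contribution is the way these tools are combined in Lemmas~\ref{l:exp} and~\ref{l:coef}.

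\section{Proof of Theorem~\ref{t:main} and Corollary~\ref{c:beta}: the tilted chaos expansion}

We fix notation, state three lemmas, and deduce the results from them. The lemmas are proved in Section~\ref{s:lem}.

\smallskip
\noindent{\bf The space of coefficients.}
Put $K=\sigma^2+1$ and take $\eps$ so small that $\sigma_\eps^2\leq K$. Let $X$ be the disjoint union of the sets $X_k=\Delta_k(t)\times\R^k$, $k\geq0$, where $X_0$ is a single point of mass one. Let $\mu$ be the measure equal to $K^k$ times Lebesgue measure on $X_k$, and let $\|\cdot\|$ be the norm of $L^2(\mu)$. For $f\in L^2(\mu)$ set
\[
J(f)=\sum_{k\geq0}\sigma^k\int_{X_k}f\,\prod_{l=1}^kW(dt_l,dx_l),\qquad\text{so that}\qquad \E\{J(f)^2\}\leq\|f\|^2 .
\]
Define two functions on $X$ by their values on $X_k$:
\[
Q=\prod_{l=1}^{k+1}p(t_l-t_{l-1},x_l-x_{l-1}),\qquad F=v^kQ .
\]
Then \eqref{eq:chaos} reads $\U(t,x)=2J(F)$.

\smallskip
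\noindent{\bf The discrete noise.}
As in \cite{CG}, we attach to each $z=(i,j)\in\Z_2^2$ the cell
\[
\C(z)=\big\{(s,a):\ i\leq s/\eps^2<i+1,\ \ j\leq vs/\eps^2+a/\eps<j+2\big\}.
\]
The cells partition $[0,\infty)\times\R$. Each has area $2\eps^3$, diameter $O(\eps)$, and fixed-time sections of length $2\eps$. The variables $\eta_z=2\eps^{3/2}\omega_z$ are independent and centered, with
\begin{equation}\label{eq:eta}
\E\{\eta_z^2\}=\sigma_\eps^2\,|\C(z)|,\qquad |\eta_z|\leq2\eps .
\end{equation}
Call a sequence $\bz=(z_1,\dots,z_k)$ of sites $z_l=(i_l,j_l)\in\Z_2^2$ \emph{ordered} if $i_1<\dots<i_k<N$. The empty sequence is included. For ordered $\bz$, the sets $\C(\bz)=\C(z_1)\times\dots\times\C(z_k)$ are disjoint, and they lie in $X_k$ up to null sets. Writing $\langle f\rangle_A$ for the Lebesgue average of $f$ over $A$, we set
\[
J_\eps(f)=\sum_{\bz\text{ ordered}}\langle f\rangle_{\C(\bz)}\,\eta_{z_1}\cdots\eta_{z_k}.
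\]
The terms are orthogonal, so \eqref{eq:eta} and Jensen's inequality give $\E\{J_\eps(f)^2\}\leq\|f\|^2$.

\smallskip
\noindent{\bf The discrete coefficients.}
Write $\xi_i=S_i-S_{i-1}$. Let $\Pv$, with expectation $\Ev$, be the law under which the $\xi_i$ are i.i.d.\ and equal to $\pm1$ with probability $\frac{1\pm v}{2}$. For $(n,j)\in\Z_2^2$ define a kernel and a slope by
\[
u_\eps(n,j)=\frac1{2\eps}\Pv(S_n=j),\qquad r(n,j)=\begin{cases}j/n,&n\geq1,\\0,&n=0.\end{cases}
\]
Given a point of $X_k$, let $z_l=(i_l,j_l)$ be the site whose cell contains $(t_l,x_l)$, for $1\leq l\leq k$. Let $z_0=(0,0)$ and $z_{k+1}=(N,y)$. At this point we set
\[
Q_\eps=\prod_{l=1}^{k+1}u_\eps(z_l-z_{l-1}),\qquad F_\eps=Q_\eps\prod_{l=2}^{k+1}r(z_l-z_{l-1}).
\]
The function $F_\eps$ is constant on each $\C(\bz)$, and it vanishes outside finitely many of these sets.

\begin{lem}\label{l:exp}
$\U_\eps=2J_\eps(F_\eps)$.
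\end{lem}

\begin{lem}\label{l:coef}
$F\in L^2(\mu)$, and $\|F_\eps-F\|\to0$ as $\eps\to0$.
\end{lem}

\begin{lem}\label{l:noise}
If $f_\eps\to f$ in $L^2(\mu)$, then $J_\eps(f_\eps)\Rightarrow J(f)$.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{t:main}]
By the three lemmas, $\U_\eps=2J_\eps(F_\eps)\Rightarrow2J(F)=\U(t,x)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:beta}]
Read backwards in time, the recursion for $Z(N,m)$ gives the probability that a walk in an i.i.d.\ environment takes exactly $m-1$ of its $N$ steps with weight $1-B$. So $Z(N,m)$ has the law of $\PPo(S_N=y)$, where $y=N-2m+2$ and $\omega=\eps^{-1/2}(2B-1)$. Here $\sigma_\eps^2=2/(2+\eps)\to1$ and $y-vN=2-2(m-\gamma N)$. Now apply Theorem~\ref{t:main} at the point $(t,-2x)$, and use $e^{-2\I'(v)}=\gamma/(1-\gamma)$.
\end{proof}

\subsection{Proofs of Lemmas~\ref{l:exp}, \ref{l:coef} and \ref{l:noise}}\label{s:lem}

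\begin{proof}[Proof of Lemma~\ref{l:exp}]
For $\xi=\pm1$ one has $e^{\I(v)+(\xi-v)\I'(v)}=1+v\xi$. On a path with $S_N=y$, the exponential factor in $\U_\eps$ therefore equals $\prod_{i=1}^N(1+v\xi_i)$. By \eqref{eq:rwre},
\[
\U_\eps=\frac1\eps\,\Ev\Big\{\prod_{i=0}^{N-1}\big(1+\eps^{1/2}\xi_{i+1}\omega_{i,S_i}\big)\,\1\{S_N=y\}\Big\}.
\]
Expand the product. For ordered $\bz$, the coefficient of $\omega_{z_1}\cdots\omega_{z_k}$ is
\begin{equation}\label{eq:coef}
\eps^{\frac k2-1}\,\Ev\Big\{\xi_{i_1+1}\cdots\xi_{i_k+1}\prod_{l=1}^{k+1}\1\{S_{i_l}=j_l\}\Big\}.
\end{equation}
Cut the walk at the times $i_1,\dots,i_k$ into $k+1$ independent pieces. Every piece except the first has positive length and is weighted by its own first step. Since the steps are exchangeable, for $n\geq1$ we have
\[
\Ev\big\{\xi_1\1\{S_n=j\}\big\}=\Ev\Big\{\frac{S_n}{n}\,\1\{S_n=j\}\Big\}=2\eps\,r(n,j)\,u_\eps(n,j).
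\]
Hence \eqref{eq:coef} equals $\eps^{\frac k2-1}(2\eps)^{k+1}\langle F_\eps\rangle_{\C(\bz)}=2(2\eps^{3/2})^k\langle F_\eps\rangle_{\C(\bz)}$, as required.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:coef}]
We use the local limit theorem for the binomial distribution, which is stated and proved as Lemma~\ref{l:llt}. For a point of $X_k$ and $1\leq l\leq k+1$, write $(n,j)=z_l-z_{l-1}$. We make three observations.

(i) \emph{Pointwise limits.} At a fixed point of $X_k$ we have $\eps^2n\to t_l-t_{l-1}>0$ and $\eps(j-vn)\to x_l-x_{l-1}$. In particular $j/n\to v$. By Lemma~\ref{l:llt}, $Q_\eps\to Q$ and $F_\eps\to F$ everywhere on $X$.

(ii) \emph{Upper bounds.} Since $|r|\leq1$ wherever $u_\eps\neq0$, we have $|F_\eps|\leq Q_\eps$. Also $0\leq F\leq Q$. Because $i_l=\lfloor t_l/\eps^2\rfloor$ for all $0\leq l\leq k+1$, we have $t_l-t_{l-1}\leq\eps^2(n+1)$. Lemma~\ref{l:llt} and (i) then give
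\[
Q_\eps,\ Q\ \leq\ D:=\prod_{l=1}^{k+1}\frac{C}{\sqrt{t_l-t_{l-1}}}.
\]
The function $D$ depends only on $k$ and the times. By Dirichlet's integral,
\[
M:=\sum_{k\geq0}K^k\int_{\Delta_k(t)}D\,d\mathbf t=\sum_{k\geq0}\frac{K^k(C\sqrt\pi)^{k+1}\,t^{(k-1)/2}}{\Gamma\big(\frac{k+1}{2}\big)}<\infty .
\]

(iii) \emph{Exact spatial integrals.} Fix the times. Each admissible value of $j_l$ corresponds to an interval of $x_l$ of length $2\eps$. The Chapman-Kolmogorov equation gives
\[
\int_{\R^k}Q_\eps\,d\mathbf x=u_\eps(N,y),\qquad\int_{\R^k}Q\,d\mathbf x=p(t,x).
\]

It follows that $\|F\|^2\leq\int DQ\,d\mu=Mp(t,x)<\infty$. Now put $G_\eps=2D(Q_\eps+Q)$ and $G=4DQ$. By (ii), $|F_\eps-F|^2\leq(Q_\eps+Q)^2\leq G_\eps$. By (iii) and Lemma~\ref{l:llt},
\[
\int G_\eps\,d\mu=2M\big(u_\eps(N,y)+p(t,x)\big)\ \to\ 4Mp(t,x)=\int G\,d\mu<\infty .
\]
By (i), the nonnegative functions $G_\eps-|F_\eps-F|^2$ converge pointwise to $G$. Fatou's lemma yields
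\[
\int G\,d\mu\leq\int G\,d\mu-\limsup_{\eps\to0}\|F_\eps-F\|^2,
\]
so $\|F_\eps-F\|\to0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:noise}]
Let $\phi$ be a finite linear combination of indicators of compact rectangles in $(0,t)\times\R$, and set $W_\eps(\phi)=\sum_z\langle\phi\rangle_{\C(z)}\eta_z$. By \eqref{eq:eta}, the summands are independent, centered, and bounded by $2\eps\sup|\phi|$. The cells on which $\phi$ is not constant have total area $O(\eps)$, so the variance of the sum tends to $\sigma^2\int\phi^2$. Lindeberg's central limit theorem gives $W_\eps(\phi)\Rightarrow\sigma\int\phi\,dW$. Both sides are linear in $\phi$, so by the Cram\'er-Wold device the convergence holds jointly for any finite family of such $\phi$.

Call $R_1\times\dots\times R_k$ a \emph{box} if the $R_l$ are compact rectangles in $(0,t)\times\R$ whose time intervals are disjoint and in increasing order. We count $X_0$ as a box too. For a given box and all small $\eps$, any sites $z_1,\dots,z_k$ whose cells meet $R_1,\dots,R_k$ respectively form an ordered sequence. Thus
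\[
J_\eps(\1_{R_1\times\dots\times R_k})=\prod_{l=1}^kW_\eps(\1_{R_l}),\qquad\text{while}\qquad J(\1_{R_1\times\dots\times R_k})=\prod_{l=1}^k\sigma W(R_l).
\]
By the continuous mapping theorem, $J_\eps(g)\Rightarrow J(g)$ whenever $g$ is a finite linear combination of indicators of boxes. Such $g$ are dense in $L^2(\mu)$, because every compact cube with sides parallel to the axes inside the open set $X_k$ is a box.

Finally, let $h:\R\to\R$ be bounded and $1$-Lipschitz. Since $J_\eps$ and $J$ are linear $L^2$ contractions,
\[
\big|\E h(J_\eps(f_\eps))-\E h(J(f))\big|\leq\|f_\eps-g\|+\big|\E h(J_\eps(g))-\E h(J(g))\big|+\|g-f\|.
\]
As $\eps\to0$ the right side tends to $2\|f-g\|$, which can be made arbitrarily small.
\end{proof}

\appendix

\section{Local limit theorem for the biased simple random walk}

The following is the de Moivre-Laplace theorem together with the usual bound on the largest binomial probability. We include the standard Fourier proof for completeness.

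\begin{lem}\label{l:llt}
There is $C=C(v)$ such that $u_\eps(n,j)\leq C/\sqrt{\eps^2(n+1)}$ for all $\eps>0$ and $(n,j)\in\Z_2^2$. If $(n,j)\in\Z_2^2$ varies with $\eps$ so that $\eps^2n\to s>0$ and $\eps(j-vn)\to a$, then $u_\eps(n,j)\to p(s,a)$.
\end{lem}

\begin{proof}
Let $\varphi(\theta)=\Ev\{e^{\mathrm i\theta(\xi_1-v)}\}$. Since $S_n-j$ is even, Fourier inversion gives
\[
u_\eps(n,j)=\frac1{2\pi}\int_{|\theta|\leq\pi/(2\eps)}\varphi(\eps\theta)^n\,e^{-\mathrm i\theta\eps(j-vn)}\,d\theta .
\]
We have $|\varphi(\theta)|^2=1-(1-v^2)\sin^2\theta$, so $|\varphi(\theta)|\leq e^{-c\theta^2}$ for $|\theta|\leq\pi/2$, with $c=c(v)>0$. The integrand is therefore at most $e^{-c\eps^2n\theta^2}$ in modulus. This proves the bound for $n\geq1$, and for $n=0$ it is trivial. Next, $\varphi(\theta)=1-\frac12(1-v^2)\theta^2+O(|\theta|^3)$, so the integrand converges to $e^{-(1-v^2)s\theta^2/2-\mathrm i\theta a}$. Dominated convergence gives the limit $p(s,a)$.
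\end{proof}

\end{document}
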